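\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Qcoh}{Qcoh}\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\XX}{\mathbb X}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
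\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbf L}\newcommand{\p}{\mathbf p}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}

\title{Silting objects over tame hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the large silting objects in the unbounded derived category of a tame hereditary algebra over an arbitrary field. No boundedness or finite type assumption is made. Up to suspension, each of them is the sum of a localized Lukas tilting module and of one graded contribution from every tube. These contributions can be chosen independently and have an explicit combinatorial description. The objects concentrated in degree zero are the tilting modules classified by Angeleri H\"ugel and S\'anchez. We also obtain the full classification for tubular algebras and elliptic curves, and we show that all silting objects over a weighted noncommutative regular projective curve are of finite type.
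\end{abstract}

Let $R$ be a connected finite dimensional tame hereditary algebra. Angeleri H\"ugel and S\'anchez \cite{AS} proved that the large tilting $R$-modules correspond, up to equivalence, to the pairs $(Y,\Lambda)$ formed by a branch module $Y$ and a set of tubes $\Lambda$. Tilting modules are the silting objects of $\cD(\Mod R)$ that are concentrated in degree zero. The purpose of this paper is to determine \emph{all} large silting objects.

\smallskip

We denote the suspension by $\Sigma$. Following \cite{PV}, an object $T$ is \emph{silting} if the classes
$$T^{\perp_{>0}}=\{X\mid \Hom(T,\Sigma^jX)=0\text{ for } j>0\},\qquad
T^{\perp_{\le0}}=\{X\mid \Hom(T,\Sigma^jX)=0\text{ for } j\le0\}$$
form a t-structure. Silting objects with the same t-structure are \emph{equivalent}, and $T$ is \emph{large} if it is not equivalent to a compact object.

\smallskip

Let $\mathbf t_\lambda$, $\lambda\in\mathfrak T$, be the tubes of $R$, and let $r_\lambda$ be their ranks. A \emph{graded branch} in $\mathbf t_\lambda$ is a direct sum $Z$ of $r_\lambda$ pairwise non-isomorphic objects $\Sigma^{n}N$, with $N$ a module in $\mathbf t_\lambda$ or a Pr\"ufer module of this tube, such that $\Hom(Z,\Sigma^jZ)=0$ for $j>0$. We call $n$ the \emph{degree} of $\Sigma^nN$. A graded branch always has Pr\"ufer summands, and they share one degree $d(Z)$. It is \emph{admissible} if $d(Z)\ge-1$. Let $Z^\flat$ be obtained from $Z$ by deleting the Pr\"ufer summands of degree $-1$, if there are any.

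\medskip

{\bf Theorem A} (cf.~Corollary~\ref{algebra} and Theorem~\ref{socle}). {\it Let $\bL$ be the Lukas tilting $R$-module.
\begin{enumerate}
\item Let $Z=(Z_\lambda)_{\lambda\in\mathfrak T}$ be any family of admissible graded branches. Let $\cV$ be the set of quasi-simple modules $S$ such that $\Sigma^{-1}S[\infty]$ is not a summand of any $Z_\lambda$, and let $R_\cV$ be the universal localization at $\cV$. Then
$$T_Z=(\bL\otimes_RR_\cV)\oplus\bigoplus_{\lambda\in\mathfrak T}Z_\lambda^\flat$$
is a large silting object in $\cD(\Mod R)$.
\item Every large silting object is equivalent to $\Sigma^nT_Z$ for exactly one pair $(n,Z)$.
\item Recording the quasi-socle and the degree of each summand gives a bijection between the graded branches in $\mathbf t_\lambda$ and the multisets of size $r_\lambda$ in $(\ZZ/r_\lambda)\times\ZZ$.
\end{enumerate}}

\medskip

The classification in \cite{AS} is the case where $n=0$, all finite dimensional summands have degree $0$, and $d(Z_\lambda)\in\{-1,0\}$ for all $\lambda$. In general the numbers $d(Z_\lambda)$ are unbounded, and then $T_Z$ is an unbounded complex.

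\smallskip

We work with the weighted noncommutative regular projective curves $\XX$ of \cite{AK}. Those of positive orbifold Euler characteristic $\chi$ are derived equivalent to the tame hereditary algebras. Those with $\chi=0$ are elliptic or derived equivalent to tubular algebras, and they have a family of tubes for every rational slope. We settle this case as well.

\medskip

{\bf Theorem B} (cf.~Theorem~\ref{main}). {\it Let $\XX$ be tubular or elliptic. Up to equivalence and suspension, the following is a complete and irredundant list of the large silting objects in $\cD(\Qcoh\XX)$:
\begin{enumerate}
\item one object $T_Z$ for each slope $w\in\mathbb Q\cup\{\infty\}$ and each family $Z$ of admissible graded branches in the tubes of slope $w$;
\item one tilting sheaf $\bL_w$ for each irrational number $w$.
\end{enumerate}}

\medskip

Part of the argument is valid for all curves, including the wild ones.

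\medskip

{\bf Theorem C} (cf.~Theorems~\ref{finitetype} and~\ref{structure}). {\it Let $T$ be a silting object in $\cD(\Qcoh\XX)$, where $\XX$ is arbitrary. Then $T$ is of finite type: $T^{\perp_{>0}}$ is the right $\Hom$-orthogonal of a set of compact objects. If a suspension of a Pr\"ufer sheaf is a summand of $T$, then $T$ is equivalent to some $\Sigma^nT_Z$.}

\medskip

We do not classify the remaining silting objects in wild type. As in \cite{AS}, compact objects are left out of the lists.

\smallskip

Two earlier results come closest to ours. Angeleri H\"ugel and Kussin \cite{AK,AK2} extended \cite{AS} to tilting sheaves and to concealed canonical algebras. They classified the large tilting sheaves in domestic and tubular type, found the sheaves $\bL_w$, obtained similar results in elliptic type, and described the tilting sheaves with non-coherent torsion part over any curve. Angeleri H\"ugel and Hrbek \cite{AH} constructed silting objects from chains of ring epimorphisms and classified the silting objects of finite type over the Kronecker algebra. There all tubes are homogeneous, so a graded branch is just an integer. Theorems~A and~B remove both restrictions: to a single degree, and to the Kronecker algebra. For bounded t-structures on coherent sheaves we refer to \cite{Sun}.

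Finite type is known for tilting modules \cite{BH} and for bounded silting complexes over a ring \cite{MV}. Our proof rests on a theorem of \v Saroch \cite{Sa} and on an argument in the spirit of \cite{KS} and \cite[Theorem~3.11]{AH}. The use of slopes in Section~5 goes back to \cite{RR} and \cite{AK}. A gluing of local data, comparable to ours, is known over commutative rings \cite{HHZ}.

\smallskip

Section~1 contains the facts on sheaves that we need, and Section~2 proves finite type. Graded branches are studied in Section~3. In Section~4 we construct the objects $T_Z$ and characterize them by a condition on their aisle. Section~5 shows that for $\chi\ge0$ this condition can only fail at an irrational slope, which completes the classification. The Appendix lists the graded branches.

\section{Preliminaries}

{\it Throughout, $\XX$ is a weighted noncommutative regular projective curve over a field $k$}, as defined in \cite[Section~2]{AK}. A \emph{sheaf} is an object of $\Qcoh\XX$. We write $\cD=\cD(\Qcoh\XX)$ and $D=\Hom_k(-,k)$. For a class $\mathcal M$ of sheaves, $\mathcal M^\perp$ is the class of sheaves $X$ with $\Ext^1(\mathcal M,X)=0$, and $\mathcal M^\wedge$ consists of those $X\in\mathcal M^\perp$ that also satisfy $\Hom(\mathcal M,X)=0$. The following facts can be found in \cite[Sections~2--4]{AK}.

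\smallskip

(C1) $\Qcoh\XX$ is a hereditary locally noetherian Grothendieck category. The category $\cD$ is compactly generated, with compact objects $\cD^b(\coh\XX)$. Each $X\in\cD$ is both the coproduct and the product of the $\Sigma^nX_n$, where $X_n=H^{-n}(X)$. For $E$ coherent and $M$ arbitrary we have Serre duality
$$D\Ext^1(E,M)\cong\Hom(M,\tau E),\qquad\Ext^1(M,E)\cong D\Hom(\tau^-E,M).$$
Coherent sheaves are pure-injective, and the almost split sequences of $\coh\XX$ are almost split in $\Qcoh\XX$.

(C2) An indecomposable coherent sheaf lies in the class $\vect$ of vector bundles or has finite length. The sheaves of finite length form tubes $\cU_x$, $x\in\XX$, of rank $p(x)$, and $p(x)=1$ for almost all of the infinitely many points $x$. For $S$ simple, $S[m]$ is the indecomposable sheaf of length $m$ with socle $S$, and $S[\infty]=\bigcup_m S[m]$ is the Pr\"ufer sheaf. A sheaf is injective if and only if it lies in $S^\perp$ for all simple $S$. The injectives are the direct sums of Pr\"ufer sheaves and copies of the torsion-free sheaf $\cK$ of rational functions. Torsion sheaves lie in $\vect^\perp$, and a non-zero bundle maps onto some simple sheaf in each tube.

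(C3) If $\Ext^1(M,M)=0$, then the torsion subsheaf $tM$ is a direct summand of $M$, and it is a direct sum of finite length sheaves and Pr\"ufer sheaves.

(C4) Let $\mathcal P\subset\coh\XX$ generate $\Qcoh\XX$ and be closed under summands, extensions and kernels of epimorphisms. Then there is a $\mathcal P$-filtered sheaf $L$ with $\Gen L=L^\perp=\mathcal P^\perp$. For $\mathcal P=\vect$ this is the \emph{Lukas tilting sheaf} $\bL$.

\smallskip

By (C2), $\Hom(F,-)$ is exact on torsion sheaves when $F$ is a bundle. So a non-zero bundle has non-zero maps to every indecomposable sheaf of length at least $p(x)$ in $\cU_x$, and to every Pr\"ufer sheaf. For $S\in\cU_x$ simple and $r=p(x)$, the sheaf $S[\infty]$ is filtered by $S[r]$, and there is an exact sequence $0\to S[r]\to S[\infty]\to S[\infty]\to0$. Hence
\begin{equation}\label{pruefer}
S[\infty]^\perp=S[r]^\perp,\qquad S[\infty]^\wedge=S[r]^\wedge .
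\end{equation}

Given a torsion-free sheaf $A$, let $A_\eta$ be its injective envelope. Then $A_\eta/A$ is a direct sum of Pr\"ufer sheaves. We denote its component at $x$ by $(A_\eta/A)_x$ and set $\Gamma_xA=\Sigma^{-1}(A_\eta/A)_x$.

\begin{lem}\label{gamma}
Let $A$ be torsion-free, $x\in\XX$ and $j\in\ZZ$.
\begin{enumerate}
\item If $N$ lies in $\cU_x$ or is a Pr\"ufer sheaf at $x$, then $\Hom(N,\Sigma^jA)\cong\Hom(N,\Sigma^j\Gamma_xA)$.
\item If $N\in\cU_x$, then $\Hom(A,\Sigma^jN)\cong\Hom(\Gamma_xA,\Sigma^jN)$.
\item For $S\in\cU_x$ simple, $\Sigma^{-1}S[\infty]$ is a summand of $\Gamma_xA$ if and only if $\Ext^1(S,A)\ne0$.
\item For $N\in\cU_x$, we have $A\in N^\perp$ if and only if $A\in S^\perp$ for all composition factors $S$ of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the triangle $\bigoplus_y\Gamma_yA\to A\to A_\eta\to$. The sheaves $A_\eta$ and $\bigoplus_{y\ne x}(A_\eta/A)_y$ are injective and have no torsion at $x$, so $N$ has no non-zero map to any of their suspensions. For $N\in\cU_x$, Serre duality gives the same in the opposite direction. This proves (1) and (2), and (3) follows from (1). Finally, (4) holds because $\Ext^1(-,A)$ is exact on $\cU_x$.
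\end{proof}

\begin{lem}\label{bounded}
Let $M\in\vect^\perp$. If $\Hom(F,M)=0$ for a non-zero bundle $F$, then $M$ is a direct sum of finite length sheaves.
\end{lem}

\begin{proof}
The sheaf $A=M/tM$ lies in $\vect^\perp$, and $\Hom(F,A)=0$ since $\Ext^1(F,tM)=0$. Hence $\Ext^1(F'/F,A)=0$ for all bundles $F\subset F'\subset F_\eta$. As $F_\eta/F$ contains a Pr\"ufer sheaf from each tube, every simple sheaf is a composition factor of some $F'/F$. By Lemma~\ref{gamma}(4), $A$ is injective. Now $\Hom(F,\cK)\ne0$ forces $A=0$.

So $M$ is torsion, and its indecomposable subsheaves in $\cU_x$ have length less than $p(x)$. Each component of $M$ can thus be viewed as a module over a serial artinian ring, and the claim follows.
\end{proof}

Let $\cV$ be a set of simple sheaves. For $A$ torsion-free, define $A\subset A_\cV\subset A_\eta$ by requiring that $A_\cV/A$ be the largest subsheaf of $A_\eta/A$ whose simple subquotients all belong to $\cV$. This is the Gabriel localization at $\cV$, that is, the reflection of $A$ in $\cV^\wedge$. It preserves short exact sequences and direct limits, because $\cV^\wedge$ is closed under cokernels and direct limits, cf.~\cite{GL}.

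\begin{lem}\label{lukas}
Let $\Lambda$ be the set of points $x$ such that $\cV$ contains all simples in $\cU_x$. For each $x\in\Lambda$ choose a simple sheaf $S_x\in\cU_x$, and set $\cW=\cV\setminus\{S_x\mid x\in\Lambda\}$.
\begin{enumerate}
\item $\bL_\cV\in\vect^\perp$, and a simple sheaf $S$ satisfies $\Ext^1(S,\bL_\cV)=0$ if and only if $S\in\cV$.
\item $\bL_\cW$ is filtered by bundles, and $\bL_\cV/\bL_\cW$ is a direct sum of copies of the $S_x[\infty]$, $x\in\Lambda$.
\item $\bL_\cV^{\,\perp}\subset\vect^\perp$. Conversely, $\vect^\perp\cap\bigcap_{x\in\Lambda}S_x[\infty]^\perp\subset\bL_\cV^{\,\perp}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim holds since $\bL_\cV/\bL$ is torsion. Further, $\Ext^1(S,\bL_\cV)\cong\Hom(S,\bL_\eta/\bL_\cV)$, and this vanishes for $S\in\cV$ by maximality. For any simple $S$ we have $\tau S\in\vect^\perp=\Gen\bL$. So $\Ext^1(S,\bL)\neq0$, and $S$ embeds in $\bL_\eta/\bL$. If $S\notin\cV$, it then embeds in $\bL_\eta/\bL_\cV$.

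(2) The set $\cW$ omits a simple from each tube, and in particular it is finite. Hence $F_\cW/F$ has finite length for every bundle $F$, and $F_\cW$ is a bundle. Localizing a filtration of $\bL$ gives the first claim. Moreover $\bL_\cV/\bL_\cW=\bigoplus_{x\in\Lambda}(\bL_\eta/\bL_\cW)_x$. By (1) for $\cW$ and Lemma~\ref{gamma}(3), this involves only the $S_x[\infty]$.

(3) The first inclusion comes from $\bL\subset\bL_\cV$, and the second from (2) and Eklof's Lemma.
\end{proof}

Finally, we recall from \cite[Section~4]{PV} that $T\in\cD$ is silting if and only if $T$ generates $\cD$ and $T^{\perp_{>0}}$ is closed under coproducts and contains $T$. In this case $T^{\perp_{>0}}$ is the smallest aisle containing $T$. Silting objects $T,T'$ are equivalent if and only if $\Add T=\Add T'$. A \emph{tilting sheaf}, that is, a sheaf $L$ with $\Gen L=L^\perp$, is silting by this criterion.

For $T\in\cD$ we set $\cB=T^{\perp_{>0}}$ and $\cB_n=\{M\in\Qcoh\XX\mid\Sigma^nM\in\cB\}$. Then $X\in\cB$ if and only if $X_n\in\cB_n$ for all $n$. Explicitly,
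\begin{equation}\label{Bn}
\cB_n=\{M\mid\Hom(T_i,M)=0\text{ for }i>n,\ \ \Ext^1(T_i,M)=0\text{ for }i\ge n\}.
\end{equation}
In particular $\cB_n\subset\cB_{n+1}$.

\section{Parametrizing silting objects}

{\it In this section $T$ is a silting object and $\cB=T^{\perp_{>0}}$.} Let $\cS$ be the class of compact objects $E$ with $\Hom(E,\cB)=0$. It is closed under $\Sigma^{-1}$ and under summands. Put
$$\cS_n=\{E\in\coh\XX\mid\Sigma^nE\in\cS\}=\{E\in\coh\XX\mid\Hom(E,\cB_n)=0=\Ext^1(E,\cB_{n+1})\}.$$
We use the following result of \v Saroch \cite[Theorem~6.1]{Sa}: \emph{if the right-hand class of a cotorsion pair in a module category is closed under direct limits, then it is definable}. In particular, it is then closed under pure submodules.

\begin{thm}\label{finitetype}
\begin{enumerate}
\item Every summand of $T_{n+1}$ is a directed union of subsheaves from $\cS_n$.
\item $\cB=\{X\in\cD\mid\Hom(\cS,X)=0\}$. Thus $\cB_n=\{M\mid\Hom(\cS_n,M)=0=\Ext^1(\cS_{n-1},M)\}$.
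\end{enumerate}
\end{thm}

\begin{proof}
The class $\cB$ is closed under extensions, cones, summands, coproducts and products. Passing to cohomology, we see that $\cB_n$ is closed under extensions, cokernels, coproducts and products, hence also under direct limits.

\step1 We prove (1). A summand $M$ of $T_{n+1}$ satisfies $\Hom(M,\cB_n)=0=\Ext^1(M,\cB_{n+1})$. Fix a coherent subsheaf $F_0\subset M$.

There is a coherent $F_0\subset F\subset M$ such that all maps from $F$ to $\cB_n$ vanish on $F_0$. Otherwise, choose for each such $F$ a map $f_F:F\to N_F\in\cB_n$ which is non-zero on $F_0$. These maps induce a map
$$M=\varinjlim_F F\longrightarrow\varinjlim_F\prod_{F'\supset F}N_{F'}\in\cB_n .$$
It is non-zero on $F_0$, because $F_0$ is finitely presented. This is impossible.

Let $E\subset F$ be the intersection of the kernels of all maps from $F$ to $\cB_n$. Then $E$ is coherent and contains $F_0$, and $Q=F/E$ embeds in some $N\in\cB_n$. We claim that $\Ext^1(Q,X)=0$ for $X\in\cB_n$. By heredity, any extension $0\to X\to Y\to Q\to0$ is the pullback of an extension $0\to X\to Y'\to N\to0$. So $Y\subset Y'\in\cB_n$. Since $F\subset M$, we have $\Ext^1(F,X)=0$, and $F\to Q$ lifts to a map $F\to Y$. This lift vanishes on $E$ and therefore splits the extension.

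It follows that the zero map $\Hom(F,X)\to\Hom(E,X)$ is onto. Thus $\Hom(E,\cB_n)=0$. Also $\Ext^1(E,\cB_{n+1})=0$ because $E\subset M$. Hence $E\in\cS_n$.

\step2 By \cite{Ke}, we can identify $\cD$ with the derived category of a small dg $k$-category. For a dg module $X$, let $X^+$ be its termwise $k$-dual. We claim that $X^{++}\in\cB$ implies $X\in\cB$.

The dg modules are the unitary modules over a $k$-algebra $C$ with enough idempotents. Let $P$ be a semi-free resolution of $\bigoplus_{j\ge0}\Sigma^{-j}T$. Then $\Ext^1_C(P,X)\cong\Hom_\cD(P,\Sigma X)$, and this vanishes precisely for $X\in\cB$.

The class $\cB$ is closed under direct limits of dg modules. Indeed, $\varinjlim X_i$ is quasi-isomorphic to the total complex of the bar resolution $\cdots\to\bigoplus_{i<i'}X_i\to\bigoplus_iX_i$. This is the union of a countable chain whose factors are non-negative suspensions of coproducts of the $X_i$, and aisles are closed under such unions.

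Let $C^1$ be obtained from $C$ by adjoining a unit. Projective unitary $C$-modules are projective over $C^1$, so $\Ext^1_{C^1}(P,N)\cong\Ext^1_C(P,NC)$ for every $C^1$-module $N$. Hence $\{N\mid NC\in\cB\}$ is the right-hand class of a cotorsion pair. It is closed under direct limits, and by \v Saroch's theorem under pure submodules. Now $X$ is pure in $N=D^2X$, and $NC=X^{++}$. The claim follows.

\step3 Assume $\Hom(\cS,X)=0$. The functor $h=H^0(-\otimes^{\mathrm L}X^+)$ is homological and preserves coproducts. It satisfies $Dh\cong\Hom(-,X^{++})$, and $h(E)\cong D\Hom(E,X)$ for compact $E$. So $h$ vanishes on $\cS$.

By \cite[Section~2]{Kr}, $h$ is the composite of the restricted Yoneda functor $Y\mapsto\Hom(-,Y)|_{\cD^b(\coh\XX)}$ with a functor preserving direct limits. The Yoneda functor takes directed unions of sheaves to direct limits. So (1) yields $h(\Sigma^{n-j}T_n)=0$ for all $n$ and all $j>0$. This means $X^{++}\in\cB$, and $X\in\cB$ by Step~2. The other inclusion in (2) is clear.
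\end{proof}

In particular, every tilting sheaf $T$ is of finite type, since then $\cS_0=0$ and $T^\perp=\cS_{-1}^{\,\perp}$. For domestic and tubular curves this is proved in \cite{AK}.

\section{Torsion direct summands}

{\it We fix a point $x$ and set $r=p(x)$.} Let $\cZ$ be a set of pairwise non-isomorphic objects $\Sigma^nN$, where $N$ is an indecomposable sheaf in $\cU_x$ or a Pr\"ufer sheaf at $x$. We say that $\cZ$ is \emph{rigid} if $\Hom(Z,\Sigma^jZ')=0$ for all $Z,Z'\in\cZ$ and $j>0$. Equivalently, any two members $\Sigma^nN$ and $\Sigma^{m}N'$ satisfy
\begin{equation}\label{rigid}
\Hom(N,N')=0\ \text{ if }n>m,\qquad\Ext^1(N,N')=0\ \text{ if }n\ge m.
\end{equation}
Let $\cZ^\wedge_x$ be the category of all $N\in\cU_x$ with $\Hom(\cZ,\Sigma^jN)=0$ for all $j\in\ZZ$.

\begin{prop}\label{local}
Let $\cZ$ be rigid. Then its Pr\"ufer members have the same degree, and $|\cZ|\le r$. Moreover, $|\cZ|=r$ if and only if $\cZ_x^\wedge=0$. In that case $\cZ$ has a Pr\"ufer member.
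\end{prop}

\begin{proof}
There are non-zero maps between any two Pr\"ufer sheaves at $x$, so the Pr\"ufer members have a common degree $d$. If there are none, let $d$ be arbitrary. The other members are exceptional. We may assume that $\cZ$ is finite.

List first the finite length members of degree $>d$, then the Pr\"ufer members, and then the finite length members of degree $\le d$. Arrange the first and the last group by decreasing degree. Within one degree, order them so that there are no non-zero maps from earlier to later members; this is possible by \cite[Section~4]{HR}. By \eqref{rigid}, the sheaf underlying a member lies in $N^\wedge$ for the sheaf $N$ underlying any earlier member, unless both are Pr\"ufer sheaves.

We now form right perpendicular categories in $\cU_x$ along this list, cf.~\cite{GL}. The category perpendicular to an exceptional object in a tube is the product of a tube and a possibly zero category of type $\mathbb A$. In type $\mathbb A$ it is a product of categories of type $\mathbb A$. Each such step lowers the number of simple objects by one. So after the first group we have the product of a tube $\cU'$, of rank $r'$ say, with categories of type $\mathbb A$.

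By \eqref{pruefer} we may replace each of the $s$ Pr\"ufer sheaves $S[\infty]$ by $S[r]$. The sequence preceding \eqref{pruefer} shows that $S[r]$ lies in the category just constructed. Being a brick with self-extensions, it is an object of length $r'$ in $\cU'$. The category perpendicular to such a brick in $\cU'$ consists of the objects that do not have its top as a composition factor. Our $s$ bricks have distinct tops in $\cU'$. Hence this step lowers the number of simples by $s$, and for $s>0$ only factors of type $\mathbb A$ remain.

After the last group we arrive at $\cZ^\wedge_x$. It is a length category with $r-|\cZ|$ simples, and it has a tube as a factor if $s=0$.
\end{proof}

\begin{defn}
A \emph{graded branch} at $x$ is the direct sum $Z$ of a rigid set with $r$ members. The degree of its Pr\"ufer summands is denoted by $d(Z)$, and $Z$ is \emph{admissible} if $d(Z)\ge-1$. We let $Z^\flat$ be the finite length part of $Z$ if $d(Z)=-1$, and $Z^\flat=Z$ otherwise.
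\end{defn}

\begin{ex}
For $r=1$ the graded branches are the objects $\Sigma^dS[\infty]$. For $r=2$ they are the following, where $S$ runs through the two simples and $S'=\tau S$:
$$\Sigma^d(S[\infty]\oplus S'[\infty]),\qquad\Sigma^dS[\infty]\oplus\Sigma^nS\ \ (n\le d),\qquad\Sigma^dS[\infty]\oplus\Sigma^nS'\ \ (n>d).$$
\end{ex}

\section{Decomposing silting objects}

Let $Z=(Z_x)_{x\in\XX}$ be a family of admissible graded branches. Let $\cV$ be the set of simple sheaves $S$ such that $\Sigma^{-1}S[\infty]$ is not a summand of any $Z_x$. We define
$$T_Z=\bL_\cV\oplus\bigoplus_{x\in\XX}Z_x^\flat .$$
By Lemmas~\ref{gamma}(3) and~\ref{lukas}(1),
\begin{equation}\label{recover}
\Add Z_x=\Add(Z_x^\flat\oplus\Gamma_x\bL_\cV).
\end{equation}
The set $\Lambda$ of Lemma~\ref{lukas} is $\{x\mid d(Z_x)\ge0\}$. For $x\in\Lambda$ we always choose $S_x$ so that $\Sigma^{d(Z_x)}S_x[\infty]$ is a summand of $Z_x$.

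\begin{prop}\label{exists}
$T_Z$ is a large silting object.
\end{prop}

\begin{proof}
Write $T=T_Z$ and $\cB=T^{\perp_{>0}}$.

\step1 We show that each $\cB_n$, hence $\cB$, is closed under coproducts. The $\Hom$-conditions in \eqref{Bn} are preserved, since a coproduct of sheaves embeds in their product. In the $\Ext$-conditions we can replace Pr\"ufer sheaves by coherent sheaves, by \eqref{pruefer}. The sheaf $\bL_\cV$ occurs only for $n\le0$. Then all $S_x[\infty]$ with $x\in\Lambda$ occur as well, and Lemma~\ref{lukas}(3) allows us to replace $\bL_\cV$ by $\vect$. Since $\Ext^1(E,-)$ preserves coproducts for coherent $E$, the claim follows.

\step2 We show that $T\in\cB$. By Step~1 we can treat the summands separately. We have $\Ext^1(\bL_\cV,\bL_\cV)=0$ by Lemma~\ref{lukas}(1),(3) and \eqref{pruefer}. Let $j>0$. There are no non-zero maps $Z_x^\flat\to\Sigma^jZ_y^\flat$, by rigidity if $x=y$ and because the supports differ otherwise. Further,
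$$\Hom(Z_x^\flat,\Sigma^j\bL_\cV)\cong\Hom(Z_x^\flat,\Sigma^j\Gamma_x\bL_\cV)=0$$
by Lemma~\ref{gamma}(1), \eqref{recover} and \eqref{rigid}. Likewise, Lemma~\ref{gamma}(2) gives $\Hom(\bL_\cV,\Sigma^jY)=0$ for the finite length summands $Y$ of $Z_x^\flat$. For the Pr\"ufer summands of $Z_x^\flat$ this holds because they are injective sheaves placed in non-negative degree.

\step3 We show that $T$ generates $\cD$. Let $M$ be a sheaf with $M\in T_i^{\,\wedge}$ for all $i$. Then $M\in\vect^\perp$ by Lemma~\ref{lukas}(3). By Lemma~\ref{lukas}(2) we have $\Ext^1(\bL_\cV/\bL_\cW,M)=0$, so $\Hom(\bL_\cW,M)=0$. The first non-zero term $F$ in a filtration of $\bL_\cW$ by bundles satisfies $\Ext^1(\bL_\cW/F,M)=0$. Hence $\Hom(F,M)=0$.

By Lemma~\ref{bounded}, $M$ is a direct sum of finite length sheaves. Let $N\in\cU_x$ be a summand of $M$. By Lemma~\ref{gamma}(2) and \eqref{recover}, $Z_x$ has no non-zero map to any suspension of $N$. So $N=0$ by Proposition~\ref{local}.

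\smallskip

Thus $T$ is silting. The non-zero torsion-free sheaf $\bL_\cV\in\vect^\perp$ has no coherent summands, since $\Ext^1(\tau^-F,F)\ne0$ for every non-zero bundle $F$. Hence $T$ is large.
\end{proof}

\begin{thm}\label{structure}
Let $T$ be a silting object and $\cB=T^{\perp_{>0}}$. Then $T$ is equivalent to some $\Sigma^nT_Z$ if and only if
\begin{equation}\label{star}\tag{$*$}
\cK\in\cB_m\subset\vect^\perp\quad\text{for some }m\in\ZZ .
\end{equation}
In this case $(n,Z)$ is unique, and $\cB_{n-1}$ consists of direct sums of finite length sheaves. Condition \eqref{star} holds whenever a suspension of a Pr\"ufer sheaf is a summand of $T$.
\end{thm}

\begin{proof}
The object $T_Z$ satisfies \eqref{star} with $m=0$, by \eqref{Bn} and Lemma~\ref{lukas}(3). Conversely, assume \eqref{star}.

\step1 We decompose $T$. As $T$ generates $\cD$, there is a least $n$ with $\cK\in\cB_n$. After suspending we may assume $n=0$. Then $\cB_0\subset\cB_m\subset\vect^\perp$. By \eqref{Bn}, $T_i$ is torsion for $i>0$, while $T_0$ is not.

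By Theorem~\ref{finitetype}(1), $\cS_{-1}$ contains a non-zero bundle $F$. Since $\Hom(F,\cB_{-1})=0$, Lemma~\ref{bounded} shows that $\cB_{-1}$ consists of direct sums of finite length sheaves. This applies to all $T_i$ with $i<0$. Now (C3) gives
$$T=A\oplus\bigoplus_{x\in\XX}T^x .$$
Here $A$ is a torsion-free sheaf, and $T^x$ is a coproduct of suspensions of finite length sheaves and Pr\"ufer sheaves at $x$. The Pr\"ufer summands have degree $\ge0$.

\step2 Let $\cZ$ represent the isomorphism classes of indecomposable summands of $T^x\oplus\Gamma_xA$. We check that $\cZ$ is rigid. For two summands of $T^x$ there is nothing to prove. Lemma~\ref{gamma}(1) covers the maps from $T^x$ to $\Sigma^j\Gamma_xA$. Lemma~\ref{gamma}(2) covers the maps from $\Gamma_xA$ to suspensions of finite length summands. In the remaining case, the source has degree $-1$ and the target is an injective sheaf in degree $\ge0$.

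If $N\in\cZ_x^\wedge$, then Lemma~\ref{gamma}(2) gives $\Hom(T,\Sigma^jN)=0$ for all $j$, so $N=0$. By Proposition~\ref{local}, the direct sum $Z_x$ of the members of $\cZ$ is a graded branch. It is admissible, and $\Add Z_x^\flat=\Add T^x$. By Lemma~\ref{gamma}(3), the set $\cV$ attached to $Z=(Z_x)$ consists of the simples $S$ with $\Ext^1(S,A)=0$.

\step3 We show that $\cB$ equals $\cB'=T_Z^{\perp_{>0}}$. The $T^x$ lie in $\cB'$ and the $Z_x^\flat$ lie in $\cB$. So it suffices to prove $A\in\cB'$ and $\bL_\cV\in\cB$.

We have $A\in\vect^\perp$, and $A\in S_x[\infty]^\perp$ for $x\in\Lambda$ by \eqref{pruefer}. So $\Ext^1(\bL_\cV,A)=0$ by Lemma~\ref{lukas}(3). As the $Z_x^\flat$ lie in $\Add T$, we obtain $A\in\cB'$.

For $\bL_\cV$ we use Theorem~\ref{finitetype}(2). The sheaves in $\cS_0$ have no non-zero maps to $\cK$, so they are torsion, and $\Hom(\cS_0,\bL_\cV)=0$. Let $E\in\cS_{-1}$ be indecomposable. If $E$ is a bundle, then $\Ext^1(E,\bL_\cV)=0$ by Lemma~\ref{lukas}(1). If $E$ has finite length, then $\Ext^1(E,A)=0$ forces its composition factors into $\cV$, and again $\Ext^1(E,\bL_\cV)=0$. Hence $\bL_\cV\in\cB$.

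\step4 For uniqueness, note that $n$ is the least integer with $\cK\in\cB_n$. The finite length and Pr\"ufer objects in $\Add T_Z$ determine the $Z_x^\flat$, by the Krull--Remak--Schmidt--Azumaya Theorem. The torsion-free sheaves in $\Add T_Z$ form $\Add\bL_\cV$, and this determines $\cV$ by Lemma~\ref{lukas}(1). So $Z$ is determined by $\Add T_Z$.

\step5 Suppose that $\Sigma^mP$ is a summand of $T$, with $P$ a Pr\"ufer sheaf. Then $\Hom(\cS_m,P)=0$, so $\cS_m$ contains no non-zero bundle. Hence $\cK\in\cB_m$ by Theorem~\ref{finitetype}(2). By Serre duality, a sheaf $X\notin\vect^\perp$ has a non-zero bundle $F$ as a quotient. As $\Ext^1(P,F)\cong D\Hom(\tau^-F,P)\ne0$, we get $\Ext^1(P,X)\ne0$, so $X\notin\cB_m$.
\end{proof}

\section{Classifying silting objects}

{\it From now on $\chi\ge0$.} Every indecomposable coherent sheaf $E$ is then semistable. Let $\mu(E)\in\mathbb Q\cup\{\infty\}$ be its slope, and define the \emph{phase}
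$$\varphi(\Sigma^nE)=n-\tfrac12+\tfrac1\pi\arctan\mu(E)\in(n-1,n].$$
A real number is a \emph{rational phase} if it has this form for some $n\in\ZZ$ and some slope in $\mathbb Q\cup\{\infty\}$. For $w\in\mathbb R\cup\{\infty\}$, let $\p_w$ be the additive closure of the indecomposable bundles of slope $<w$. We need two more known facts; see \cite[Sections~2, 6--8]{AK}, \cite{Ku}, \cite{KL} and, for the formula in (C5), \cite{DR}.

\smallskip

(C5) Let $\XX$ be domestic, that is, $\chi>0$. The indecomposable bundles form finitely many $\tau$-orbits. There are an integer $h\ge1$ and a positive rational multiple $\delta$ of the class of a simple sheaf in a homogeneous tube such that $[\tau^{-h}E]=[E]+\rk(E)\delta$ in $K_0(\XX)\otimes\mathbb Q$ for all $E$.

(C6) Let $\chi=0$. Then $\tau$ preserves slopes, and every rational slope occurs. For each rational phase $\alpha$ there is a curve $\XX_\alpha$ with $\chi=0$ and $\cD(\Qcoh\XX_\alpha)\simeq\cD$, whose indecomposable coherent sheaves are the indecomposable compact objects with phase in $(\alpha-1,\alpha]$. The slope on $\XX_\alpha$ is a strictly increasing function of the phase, with value $\infty$ at $\alpha$. If $S$ is an exceptional simple sheaf, then $S^\wedge\cap\coh\XX$ is the category of coherent sheaves on a domestic curve, and its inclusion preserves the rank.

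\smallskip

In the domestic case we define $\XX_\alpha$ only for $\alpha\in\ZZ$, by $\Qcoh\XX_\alpha=\Sigma^\alpha\Qcoh\XX$.

\begin{lem}\label{finite}
Let $F$ be an indecomposable bundle and $a>\mu(F)$. Up to isomorphism, only finitely many indecomposable coherent sheaves $E$ satisfy $\mu(E)\ge a$ and $\Hom(F,E)=0$.
\end{lem}

\begin{proof}
Let $\XX$ be domestic. If $E\in\cU_x$, then $E$ has length less than $p(x)$, which leaves finitely many cases. If $E$ is a bundle, then (C5) shows that $\mu(\tau^{-hi}E)\to-\infty$ for $i\to-\infty$, while the Euler form $\langle F,\tau^{-hi}E\rangle$ tends to $\infty$ for $i\to\infty$. So each of the finitely many $\tau^h$-orbits contributes finitely many sheaves.

Let $\chi=0$ and $\alpha=\varphi(F)$. On $\XX_\alpha$ the sheaf $F$ has finite length. The objects $E'=\Sigma^{-1}E$ are bundles on $\XX_\alpha$, with slopes in a bounded interval, and $\Ext^1(F,E')=0$. So $E'\in S^\wedge$, where $S$ is the socle of $F$. If $S$ is not exceptional, there is no such $E'$. Otherwise the $E'$ are bundles on a domestic curve. By (C5), along each of its finitely many $\tau^h$-orbits the slopes taken on $\XX_\alpha$ form a non-constant arithmetic progression. The claim follows.
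\end{proof}

For $0\ne M\in\cD$, let $\varphi(M)$ be the supremum of the phases of the indecomposable compact objects $E$ with $\Hom(E,M)\ne0$. If $M$ is a sheaf, then $\varphi(M)\in(-1,0]$ corresponds to the supremum $w(M)$ of the slopes of its indecomposable coherent subsheaves. Splitting an object into its cohomologies with respect to $\XX_\alpha$, we obtain:
\begin{quote}
$(\dagger)$ If $\varphi(M)\in(\alpha-1,\alpha]$, then $M$ has a summand $M'$ which is a sheaf on $\XX_\alpha$ and satisfies $\varphi(M')=\varphi(M)$.
\end{quote}

\begin{prop}\label{slope}
Let $M$ be a non-zero sheaf without non-zero coherent summands, and let $w=w(M)$.
\begin{enumerate}
\item For each $a<w$, the sheaf $M$ has infinitely many non-isomorphic indecomposable coherent subsheaves of slope $\ge a$. If $\XX$ is domestic, then $w=\infty$.
\item $\Hom(E,M)\neq0$ for all indecomposable compact $E$ with $\varphi(M)-1<\varphi(E)<\varphi(M)$.
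\item $M^\perp\subset\p_w^{\,\perp}$.
\item If $M\in\p_v^{\,\perp}$, then $w\ge v$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mathcal F$ be the non-empty set of isomorphism classes in question, and suppose it is finite. Let $E\in\mathcal F$ and $f:E\to M$. As $f$ is not a split monomorphism, it factors as $f=gu$, where $u:E\to B$ is minimal left almost split. By semistability, all indecomposable summands of $B$, and hence of $g(B)$, have slope $\ge a$. So $f$ factors through a radical map $E\to g(B)$ in $\add\mathcal F$.

Iterating, we see that $f$ factors through every power of the radical of $\add\mathcal F$. This radical is nilpotent, so $f=0$. Taking for $f$ an embedding, we get a contradiction. In the domestic case only finitely many indecomposables have slope in a bounded interval, by (C5). So $w=\infty$.

(2) If $E$ is a sheaf, then it is a bundle of slope $<w$, and the claim follows from (1) and Lemma~\ref{finite}. This covers the case $w=\infty$. Otherwise $\chi=0$, and we choose a rational phase $\alpha$ with $\varphi(M)\le\alpha<\varphi(E)+1$. Then $E$ is a sheaf on $\XX_\alpha$, and the first case applies to the summand $M'$ from $(\dagger)$.

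(3) Let $X\in M^\perp$ and suppose that $X\notin\p_w^{\,\perp}$. By Serre duality and semistability, $X$ has an indecomposable quotient $F\in\p_w$. By heredity, $\Ext^1(E,F)=0$ for all coherent $E\subset M$. That is, $\Hom(\tau^-F,E)=0$. Since $\tau^-F\in\p_w$, this contradicts (1) and Lemma~\ref{finite}.

(4) If $w<v$, then $\chi=0$ by (1), and there is an indecomposable bundle $F$ with $w<\mu(F)<v$. Applying (2) to $\Sigma^{-1}F$ gives $\Ext^1(F,M)\ne0$.
\end{proof}

For $\chi=0$ and $w$ irrational, (C4) provides a $\p_w$-filtered tilting sheaf $\bL_w$ with $\bL_w^{\,\perp}=\p_w^{\,\perp}$. Its coherent subsheaves lie in $\p_w$, and no non-zero sheaf in $\p_w$ belongs to $\p_w^{\,\perp}$. So $\bL_w$ has no coherent summands and is a large silting object. By Proposition~\ref{slope}(4) we have $w(\bL_w)=w$.

\begin{thm}\label{main}
Let $\chi\ge0$. Every large silting object in $\cD$ is equivalent to exactly one of the following large silting objects.
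\begin{enumerate}
\item The objects $T_{(\alpha,Z)}$. Here $\alpha$ is an integer if $\chi>0$ and a rational phase if $\chi=0$, the family $Z$ consists of admissible graded branches on $\XX_\alpha$, and $T_{(\alpha,Z)}$ is the object $T_Z$ formed on $\XX_\alpha$.
\item If $\chi=0$, the objects $\Sigma^n\bL_w$ with $n\in\ZZ$ and $w$ irrational.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be a large silting object, with $\cB$ and $\cS$ as in Section~2.

\step1 We find a summand without compact summands. Any finite set of non-isomorphic indecomposable compact summands of $T$ can be ordered into an exceptional sequence, as in Proposition~\ref{local}. Elliptic curves have no exceptional objects, and in the other cases $K_0(\XX)$ has finite rank. So there are only finitely many such summands up to isomorphism.

For $E$ coherent, $E^{(I)}$ is a summand of $E\otimes_kk^I\cong E^I$ and hence pure-injective. By Zorn's Lemma, $T_m$ has a maximal family of indecomposable coherent subsheaves whose sum is direct and pure. This sum is pure-injective, so it splits off, and its complement has no coherent summands. As $T$ is large, one of these complements $M$ is non-zero. After suspending $T$, we may assume that $M$ is a summand of $T_0$. Put $w=w(M)$.

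\step2 Assume $w\in\mathbb Q\cup\{\infty\}$. If $w\neq\infty$, we replace $\XX$ by $\XX_{\varphi(M)}$ and $M$ by the summand from $(\dagger)$. So we may assume $w=\infty$. Since $\Hom(\cS_0,M)=0$, Proposition~\ref{slope}(2) shows that $\cS_0$ contains no non-zero bundle. Thus $\cK\in\cB_0$ by Theorem~\ref{finitetype}(2). Moreover $\cB_0\subset M^\perp\subset\vect^\perp$ by Proposition~\ref{slope}(3). By Theorem~\ref{structure}, $T$ is equivalent to an object in (1).

\step3 Assume that $w$ is irrational, so that $\chi=0$. Put $\varphi=\varphi(M)$. By Proposition~\ref{slope}(2), no indecomposable in $\cS$ has phase in $(\varphi-1,\varphi]$. As $\cS$ is closed under $\Sigma^{-1}$, all its indecomposables have phase $<\varphi-1$. Hence $\cS_n=0$ for $n\ge0$, and $\cS_{-1}\subset\p_w$. Theorem~\ref{finitetype}(2) and Proposition~\ref{slope}(3) now give $\cB_n=\Qcoh\XX$ for $n>0$ and $\cB_0=\p_w^{\,\perp}$.

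It remains to show that $\cB_{-1}=0$, for then $T$ is equivalent to $\bL_w$. Let $X\in\cB_{-1}\subset\p_w^{\,\perp}$. An indecomposable coherent summand $E$ of $X$ would have slope $>w$. Then
$$\Hom(M,E)\cong D\Hom(\Sigma^{-1}\tau^-E,M)\ne0$$
by Proposition~\ref{slope}(2), contrary to \eqref{Bn}. So $X$ has no coherent summands. If $X\neq0$, then Proposition~\ref{slope}(4) and (2) show that $\Hom(F,X)\ne0$ for all non-zero $F\in\p_w$. But $\cS_{-1}$ contains such an $F$, by Theorem~\ref{finitetype}(1). Hence $X=0$.

\step4 We show that the list is irredundant. Attach to $T_{(\alpha,Z)}$ the number $\alpha$, and to $\Sigma^n\bL_w$ the number $\varphi(\Sigma^n\bL_w)$. We claim that this number is the minimum of $\varphi(X)$, taken over all non-zero $X\in\cB$ without non-zero compact summands.

We may assume that $T=T_Z$ is formed on $\XX$, in which case we put $w=\infty$, or that $T=\bL_w$. Then $X_n=0$ for $n<0$, because $\cB_{-1}$ contains only direct sums of finite length sheaves. If $X_n\ne0$ for some $n>0$, then $\varphi(X)>0$. Otherwise $X$ is a sheaf in $\p_w^{\,\perp}$, and $w(X)\ge w$ by Proposition~\ref{slope}(4). Equality is attained for $X=\cK$ and $X=\bL_w$, respectively. This proves the claim.

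So the equivalence class determines $\alpha$, or the pair $(n,w)$. It then determines $Z$ by Theorem~\ref{structure}.
\end{proof}

Theorem~B follows, since suspension raises the phase by one. We now return to modules.

\begin{cor}\label{algebra}
Statements (1) and (2) of Theorem~A hold.
\end{cor}

\begin{proof}
The algebra $R$ is the endomorphism ring of a tilting bundle on a domestic curve $\XX$, see \cite[Section~6]{AK} and \cite{Ku}. The resulting equivalence $\cD\simeq\cD(\Mod R)$ identifies the tubes and the Pr\"ufer objects on both sides. It takes $\vect$ to $\add(\p\cup\Sigma^{-1}\mathbf q)$, where $\p$ and $\mathbf q$ are the indecomposable preprojective and preinjective modules.

The aisle of the Lukas sheaf is the right $\Hom$-orthogonal of the $\Sigma^{-j}\vect$ with $j>0$. The aisle of the Lukas module is that of the $\Sigma^{-j}\p$ with $j>0$. The two agree, since the objects of the second have no cohomology in negative degrees of suspension and thus receive no non-zero maps from $\Sigma^{-j-1}\mathbf q$. So the two Lukas objects have the same class $\Add$.

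Both $\bL\mapsto\bL_\cV$ and $\bL\mapsto\bL\otimes_RR_\cV$ are given by the reflection onto the objects that are right orthogonal to all suspensions of $\cV$; for the latter see \cite[Proposition~1.7(4),(7)]{AS}. This reflection preserves coproducts. Hence the two versions of $T_Z$ have the same class $\Add$, and Theorem~\ref{main} applies.
\end{proof}

\begin{rem}
The object $\Sigma^nT_Z$ is a module if and only if $n=0$, all finite dimensional summands of the $Z_\lambda$ have degree $0$, and all $d(Z_\lambda)$ lie in $\{-1,0\}$. The parameters of \cite{AS} are then the finite dimensional part $Y$ of $T_Z$ and the set $\Lambda=\{\lambda\mid d(Z_\lambda)=0\}$; compare \cite[Remark~5.7]{AS}.
\end{rem}

\section{Appendix: The classification of graded branches}

Fix a tube of rank $r$ and index its simples as $S_a$, $a\in\ZZ/r$, with $S_{a+1}=\tau^-S_a$. The \emph{graded socle} of a graded branch $\bigoplus_{i=1}^r\Sigma^{n_i}S_{a_i}[m_i]$ is the multiset of the pairs $(a_i,n_i)$.

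The next result is a graded version of the known correspondence between exceptional sequences of type $\mathbb A$ and parking functions \cite{GG}; see also \cite{IS} for tubes. The description by arcs follows \cite{BBM}.

\begin{thm}\label{socle}
Every multiset of size $r$ in $(\ZZ/r)\times\ZZ$ is the graded socle of exactly one graded branch.
\end{thm}

\begin{proof}
For $a\in\ZZ$ and $a<b\le\infty$, let the \emph{arc} $(a,b)$ stand for $S_a[b-a]$. There is a non-zero map from $(a,b)$ to $(c,e)$ if and only if $a\le c<b\le e$ after translating $(c,e)$ by a multiple of $r$. By Serre duality and \eqref{rigid}, a graded branch is therefore the same as a set of graded arcs $(a,b;n)$ which is invariant under translation by $r$, has $r$ orbits, and satisfies
$$\text{(H)}\quad a\le c<b\le e\ \Rightarrow\ n\le m,\qquad\qquad\text{(E)}\quad a<c\le b<e\ \Rightarrow\ n>m$$
for any two members $(a,b;n)$ and $(c,e;m)$. In particular there are no \emph{crossings} $a<c<b<e$. The graded socle prescribes the starting points and the degrees. We argue by induction on $r$.

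\smallskip

(i) Suppose that every $v\in\ZZ$ is a starting point, as is the case for $r=1$. Then $v$ starts exactly one arc $(v,b(v);n_v)$. If $b(v)<\infty$, then $n_{b(v)}<n_v$ by (E).

Let $v<u<b(v)$. The degrees decrease strictly along the sequence $u,b(u),b(b(u)),\dots$, and they take only finitely many values. As there are no crossings, the sequence reaches some $u'$ with $b(u')=b(v)$. By (H) we get $n_v\le n_{u'}\le n_u$. So $b(v)$ must be the least $b>v$ with $n_b<n_v$, or $\infty$ if there is none.

Conversely, with this rule $v<u<b(v)$ implies $n_v\le n_u$ and $b(u)\le b(v)$. So (H) and (E) hold.

\smallskip

(ii) Otherwise, choose a starting point $v$ such that $v+1$ is not a starting point. Let $n$ be the least degree prescribed at $v$. All operations below are performed periodically.

In a graded branch with the given socle, some arc $(u,v+1)$ ends at $v+1$. Otherwise, deleting this point would produce a rigid set with $r$ members in rank $r-1$, contrary to Proposition~\ref{local}. If $u<v$, then every arc starting at $v$ ends at $v+1$, since there are no crossings. So in any case $(v,v+1)$ occurs, and its degree is $n$ by (H). Its compatibility with the other arcs means precisely this: those starting at $v$ have degree $\ge n$, those ending at $v$ have degree $>n$, and those ending at $v+1$ have degree $\le n$.

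Remove $(v,v+1;n)$ and identify $v+1$ with $v$. We obtain a set of arcs in rank $r-1$ whose graded socle is the given one with one copy of $(v,n)$ removed. Conversely, take a graded branch of rank $r-1$ with this socle and split $v$ into $v$ and $v+1$. Keep the starting points at $v$, move the end of an arc from $v$ to $v+1$ exactly when its degree is $\le n$, and insert $(v,v+1;n)$.

These operations are mutually inverse, and we check that they preserve (H) and (E). Only two kinds of pairs are affected.
\begin{itemize}
\item A pair $(u,v+1;m')$, $(v,b;m)$ with $u<v$ and $b>v+1$ is a crossing, so it does not occur in rank $r$. It does not arise by splitting either, since (E) in rank $r-1$ would give $m'>m\ge n$.
\item For a pair $(u,v+1;m')$, $(u',v;m)$ with $u<v$ we have $m'\le n<m$. In both ranks, the conditions on this pair then say precisely that $u<u'$.
\end{itemize}
So the graded branches with the given socle correspond bijectively to those of rank $r-1$ with the reduced socle. By induction there is exactly one.
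\end{proof}

The proof computes the graded branch from its socle. An admissible graded branch thus amounts to an integer $d\ge-1$ together with a multiset of size $r$ in $(\ZZ/r)\times\ZZ$, taken up to a common shift of the degrees. This makes the parameters in Theorems~A and~B fully explicit.

\end{document}
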